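\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Switch Moves Along Arbitrary Arcs\\ and the Volume They Add}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
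The switch move of Adams, Meeks and Ramos turns one hyperbolic link into
another by a surgery along a geodesic arc. We determine exactly which systems
of arcs, geodesic or not, can be used for this purpose. We then prove that $k$
switch moves with a hyperbolic outcome raise the volume by at least $5\pi k/8$,
whatever the link, the arcs and the ambient manifold. This follows from the
same bound for drilling $k$ arcs out of a 3-manifold, where the constant
$5\pi/8=1.963\ldots$ cannot be raised above $2.649$.
\end{abstract}

\section{Introduction.}

By Thurston's hyperbolization theorem, whether a link complement is hyperbolic
is a topological question, and by Mostow--Prasad rigidity so is the value of its
volume. Given a local modification of links, one therefore wants to know when it
preserves hyperbolicity and what it does to the volume. We address both
questions for the \emph{switch move} of Adams, Meeks and Ramos~\cite{AMR}.

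Let $L$ be a link in a 3-manifold $M$, and let $\alpha$ be an arc that meets $L$
exactly in its endpoints. Thicken $\alpha$ to a band whose short sides lie in
$L$, replace the short sides by the long sides, and add a small circle around
the band. The Switch Move Theorem~\cite[Theorem~4.1]{AMR} says that the new link
$L'$ is hyperbolic provided that $L$ is hyperbolic and the interior of $\alpha$
is a geodesic of $M\setminus L$. It treats one arc at a time and makes no
statement about volume.

We allow $k$ disjoint arcs at once and do not assume that they are geodesics.
Our first result, the \emph{Switch Criterion}, lists the three ways in which
$L'$ can fail to be hyperbolic when $L$ is hyperbolic. Some of the arcs may be
confined to a tubular neighborhood of a component of $L$, some may be confined
to a ball around a trivial strand of $L$, or they may run through a knotted
hole. None of this can happen to disjoint geodesics, so we recover the Switch
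Move Theorem for any number of arcs.

Our main result, the \emph{Switch Volume Theorem}, says that whenever $L'$ is
hyperbolic,
\begin{equation}\label{main}
\vol(M\setminus L')\ \geq\ V(M\setminus L)+\frac{5\pi}{8}\,k .
\end{equation}
Here $L$ is any link, and $V(M\setminus L)$ is the total volume of the
hyperbolic pieces of its complement. Thus $V(M\setminus L)=\vol(M\setminus L)$
if $L$ is hyperbolic. We deduce~\eqref{main} from the \emph{Drilling Theorem},
which gives the same bound for a hyperbolic manifold with totally geodesic
boundary obtained by turning $k$ arcs into annular cusps.

The following examples show how much room is left in these bounds. We write
$v_3=1.0149\ldots$ and $v_8=3.6638\ldots$ for the volumes of the regular ideal
tetrahedron and octahedron.

\begin{example}\label{exK4}
Suppose that a hyperbolic link $L$ meets each of $k$ disjoint, non-parallel
spheres in three points. Such links exist with any $k$ and arbitrarily large
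volume. One may take the complement of a long chain link~\cite{NR}, choose $k$
of its twice-punctured disks far apart, and declare their boundary slopes to be
meridians. In each sphere, join two of the three points by an arc. By the
rigidity of thrice-punctured spheres~\cite{Ad}, each switch move inserts the
complement of the planar tetrahedral graph, which consists of two regular ideal
octahedra. The volume therefore grows by exactly $2v_8k$. So
in~\eqref{main} both the coefficient of $V(M\setminus L)$ and the linear
dependence on $k$ are optimal.
\end{example}

\begin{example}\label{exsharp}
A switch move along the unknotting tunnel of the Hopf link produces the
Whitehead link, and raises $V$ from $0$ to $v_8$. Drilling the two edges of the
regular ideal triangulation of the figure-eight knot complement replaces both
tetrahedra by regular ideal octahedra. This raises the volume by
$v_8-v_3=2.6489\ldots$ per arc.
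\end{example}

\begin{remark}
We do not determine the best constants. We expect Example~\ref{exsharp} to be
extremal, so that they would be $v_8$ for switch moves and $v_8-v_3$ for
drilling. Neither statement is proved here. The constant in the Drilling Theorem
is at least $74$ percent of the best possible one.
\end{remark}

Two lower bounds for $\vol(M\setminus L')$ were available before. Thurston's
results on the Gromov norm under filling and cutting~\cite[Section~6.5]{Th} give
$V(M\setminus L)$, and Miyamoto's inequality for manifolds with geodesic
boundary~\cite{Mi} gives $v_8k$. The point of~\eqref{main} is that terms of
these two kinds can be added. The estimates for drilling and filling
in~\cite{AST,HK,Vi} are expressed in terms of tube radii or slope lengths, and
no such data enter~\eqref{main}.

The Switch Criterion is a fairly direct application of Thurston's theorem for
trivalent graphs, in the form given by Heard, Hodgson, Martelli and
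Petronio~\cite{HHMP}. The volume bound uses the barycenter method of Douady and
Earle~\cite{DE} and of Besson, Courtois and Gallot~\cite{BCG}, which
Storm~\cite{St} applied to convex cores. We take barycenters of purely atomic
measures, with one atom for each boundary plane. The atoms keep the Jacobian
below $1$. We write the resulting deficit as a Laplacian and estimate its flux
through the boundary by the unfolding that proves Basmajian's
identity~\cite{Ba}.

The paper is organized as follows. Section~\ref{secprelim} translates switch
moves into the language of graphs. Section~\ref{seccrit} proves the Switch
Criterion, Theorem~\ref{crit}, and Section~\ref{secdrill} proves the Drilling
Theorem, Theorem~\ref{drill}. In Section~\ref{secvol} we deduce~\eqref{main} and
show that, apart from a bounded number of twistings of the band, the added
circle can be omitted. Manifolds are orientable until Remark~\ref{nonor}, which
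treats the nonorientable case.

\section{Preliminaries.}\label{secprelim}

Throughout, $M$ is a closed, connected, orientable 3-manifold. Allowing torus
boundary components gives nothing more, since we may fill them with solid tori
and add the cores to the link. A manifold is \emph{hyperbolic} if its interior
has a complete hyperbolic metric of finite volume, and a link is hyperbolic if
its complement is.

\begin{definition}\label{defs}\
\begin{enumerate}[1.]
\item An \emph{arc system} for a link $L\subset M$ is a union
$\alpha=\alpha_1\cup\dots\cup\alpha_k$ of $k\geq1$ disjoint tame arcs, each
meeting $L$ exactly in its two endpoints. A \emph{switch} of $L$ along $\alpha$
is a link $L'$ obtained by a switch move along every $\alpha_j$, the bands being
twisted in any way. The circle added around the $j$th band is $C_j$, and the
twice-punctured disk that it bounds is $D_j$.
\item If $X$ is a compact orientable 3-manifold bounded by tori, $V(X)$ is the
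sum of the volumes of the hyperbolic pieces in its geometric decomposition along
spheres and tori.
\item Let $E$ be a compact 3-manifold and let $P\subset\partial E$ be a disjoint
union of annuli and tori. A \emph{geodesic structure} on $(E,P)$ is a complete
hyperbolic metric of finite volume on $N=E\setminus P$ with totally geodesic
boundary. The annuli of $P$ correspond to rank one cusps and the tori to rank
two cusps.
\end{enumerate}
\end{definition}

If $\alpha$ is an arc system, then $L\cup\alpha$ is a trivalent graph, possibly
with some circle components. Let $E$ be its exterior. Then $\partial E$ consists
of a pair of pants for each of the $2k$ vertices, an annulus for each edge and a
torus for each circle. Let $P$ be the union of these annuli and tori.

\begin{lemma}\label{cut}
A switch $L'$ of $L$ along $\alpha$ is hyperbolic if and only if $(E,P)$ has a
geodesic structure $N$. In that case $\vol(M\setminus L')=\vol(N)$.
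\end{lemma}

\begin{proof}
Cutting the exterior of $L'$ along $D_1,\dots,D_k$ yields $E$. The two copies of
$D_j$ become the pairs of pants at the ends of $\alpha_j$, the torus around
$C_j$ becomes the annulus around $\alpha_j$, and the other tori become the rest
of $P$.

Suppose that $L'$ is hyperbolic. Every essential simple closed curve of $D_j$ is
parallel to an essential curve on a cusp torus, so $D_j$ is incompressible. No
two of the $D_j$ are isotopic, as they meet different cusps $C_j$. By~\cite{Ad}
they can be isotoped to be totally geodesic and disjoint, and cutting along them
gives $N$.

Conversely, suppose that $N$ exists. Every homeomorphism between hyperbolic
thrice-punctured spheres is isotopic to an isometry, so we may reglue by
isometries. The two boundary circles of a horospherical cross-section of a rank
one cusp have equal length. If we choose the same small length in all these
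cusps, the cross-sections close up to tori. Hence the glued metric is complete.
\end{proof}

We use the following case of Thurston's hyperbolization theorem.

\begin{theorem}[{\cite[Corollary~2.5]{HHMP}}]\label{graph}
The pair $(E,P)$ has a geodesic structure if and only if
\begin{enumerate}[(1)]
\item every sphere in $M$ meeting $L\cup\alpha$ transversely in at most two
points bounds a ball that misses $L\cup\alpha$ or meets it in one unknotted arc;
\item every incompressible torus in $E$ is boundary parallel; and
\item $L\cup\alpha$ is not the trivial $\theta$-graph in $S^3$.
\end{enumerate}
\end{theorem}

We also recall that a compressible torus in an irreducible 3-manifold bounds a
solid torus or lies in a ball.

\section{The Switch Criterion}\label{seccrit}

\begin{theorem}[Switch Criterion]\label{crit}
Let $L\subset M$ be a hyperbolic link and let $L'$ be a switch of $L$ along an
arc system $\alpha$. Then $L'$ is hyperbolic if and only if none of the
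following exists:
\begin{enumerate}[(a)]
\item a solid torus that meets $L$ exactly in a core, has boundary disjoint from
$\alpha$, and contains some $\alpha_j$;
\item a ball that meets $L$ in one unknotted arc, has boundary disjoint from
$\alpha$, and contains some $\alpha_j$;
\item an incompressible torus of $M\setminus(L\cup\alpha)$ that lies in a ball
of $M\setminus L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be the exterior of $L$. By Lemma~\ref{cut}, we have to compare (a)--(c)
with conditions (1)--(3) of Theorem~\ref{graph}.

The boundary of a solid torus as in (a) is incompressible in $X$, and hence in
$E$. The part of $E$ inside it has a boundary component of genus at least two,
and the part outside it is a copy of $X$, possibly with some arcs removed.
Neither is a thickened torus, so (2) fails. A torus as in (c) is not boundary
parallel, because the torus components of $\partial E$ are $\pi_1$-injective in
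$X$. Again (2) fails. The boundary of a ball as in (b) meets $L\cup\alpha$ twice
and has vertices on its inside. If its outside were a ball meeting $L\cup\alpha$
in an unknotted arc, $L$ would be the trivial knot in $S^3$. So (1) fails.

Now assume that none of (a)--(c) exists. Condition (3) holds because $L$ is not
the trivial knot.

\begin{claim}
Condition (1) holds.
\end{claim}

\begin{proof}
Let $S$ be a sphere meeting $L\cup\alpha$ transversely in at most two points. It
cannot meet $L$ exactly once, since $\partial X$ is incompressible. If it meets
$L$ twice, then $S\cap X$ is an incompressible annulus, which is boundary
parallel. Thus $S$ bounds a ball meeting $L$ in one unknotted arc, and this ball
misses $\alpha$ because (b) is excluded.

If $S$ misses $L$, it bounds a ball $B\subset M\setminus L$. The endpoints of
$\alpha$ lie outside $B$, so $B\cap\alpha$ is empty or is a single subarc of
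some $\alpha_j$. At this point we know that $E$ is irreducible and that no
sphere meets $L\cup\alpha$ exactly once.

Suppose that the subarc is knotted. Its exterior in $B$ is a nontrivial knot
exterior, bounded by a torus $T$. Since (c) is excluded, $T$ compresses in $E$.
It does not bound a solid torus in $E$, because one side is the knot exterior
and the other contains $\partial E$. Hence $T$ lies in a ball of $E$. But $T$
carries a meridian of $\alpha_j$, which then bounds a disk in $E$ by Dehn's
lemma. This gives a sphere meeting $L\cup\alpha$ once, a contradiction.
\end{proof}

It remains to check (2). Let $T$ be an incompressible torus in $E$. If $T$
compressed in $X$, then it would bound a solid torus in $X$, since (c) is
excluded. That solid torus would miss $\alpha$, because every $\alpha_j$ misses
$T$ and ends on $L$. So $T$ would compress in $E$. Therefore $T$ is
incompressible in $X$, and it bounds a solid torus in $M$ that meets $L$ exactly
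in a core. Since (a) is excluded, this solid torus misses $\alpha$, and $T$ is
boundary parallel in $E$.
\end{proof}

The case $k=1$ of the next result is the Switch Move Theorem of~\cite{AMR}. The
corresponding fact about drilling closed geodesics is due to Kojima~\cite{Ko}
and Sakai~\cite{Sa}.

\begin{corollary}\label{geod}
If $L$ is hyperbolic and the interior of every arc of the system $\alpha$ is a
complete geodesic of $M\setminus L$, then every switch of $L$ along $\alpha$ is
hyperbolic.
\end{corollary}

\begin{proof}
In cases (a) and (b), some $\alpha_j$ would be properly homotopic into a cusp.
This is impossible, since its lifts to $\Hy$ have two distinct endpoints.

Let $\wt\alpha\subset\Hy$ be the preimage of the arcs, a locally finite union of
disjoint lines. A torus as in (c) lifts to a $\pi_1$-injective torus in
$\Hy\setminus\wt\alpha$. This lift lies in a large round ball $B$, whose center
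and radius we choose generically. On each line, the distance from the center has
a minimum and no other critical point. So, as the radius grows, the exterior of
$\wt\alpha$ in the ball changes only by the addition of 1-handles. Thus
$\pi_1(B\setminus\wt\alpha)$ is free and cannot contain $\mathbb Z^2$.
\end{proof}

\begin{remark}
When $k=1$, a ball as in (b) can be enlarged to a solid torus as in (a). The
criterion then says that $L'$ is hyperbolic exactly when every incompressible
torus in $E$ is boundary parallel. By a theorem of Myers~\cite{My}, every
homotopy class of arcs contains such an arc. This includes the trivial classes
and the classes whose geodesic is not embedded.
\end{remark}

\section{The Drilling Theorem}\label{secdrill}

Let $X$ be a compact, connected, orientable 3-manifold bounded by tori. Let $E$
be obtained from $X$ by removing open tubes around $k\geq1$ disjoint, properly
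embedded arcs, and let $A_1,\dots,A_k\subset\partial E$ be the annuli around
these arcs.

\begin{theorem}[Drilling Theorem]\label{drill}
Let $P\subset\partial E$ be a disjoint union of annuli and tori that has
$A_1,\dots,A_k$ among its components. If $N$ is a geodesic structure on $(E,P)$,
then
\[
\vol(N)\ \geq\ V(X)+\frac5{32}\area(\partial N)\ =\ V(X)+\frac{5\pi}8\,k .
\]
\end{theorem}

\begin{proof}
Since $\chi(\partial E)=-2k$, we have $\area(\partial N)=4\pi k$. Put
$\G=\pi_1(E)$, and identify the universal cover $\wt N$ with a convex subset of
$\Hy$ bounded by planes $\Pi_i$, $i\in I$. Let $d_i$ be the distance to $\Pi_i$
and set
\[
m_i=\tfrac12(1-\tanh d_i).
\]
Then $m_i(x)$ is the visual probability measure, seen from $x$, of the disk at
infinity behind $\Pi_i$. So $m_i$ is harmonic, and
\[
0<m_i\leq\tfrac12,\qquad |\nabla m_i|=2m_i(1-m_i).
\]
These disks are disjoint. The complement of their union is the limit set of the
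geometrically finite group $\G$, which has measure zero~\cite{Ah}. Hence
\[
\sum_{i\in I}m_i=1 .
\]
By Harnack's inequality, this series and its derivatives converge absolutely and
locally uniformly, which justifies the termwise differentiations below. The
function
\[
Q=\sum_{i\in I}m_i(1-m_i)^3
\]
descends to $N$. We will prove that
\begin{equation}\label{two}
V(X)\ \leq\ \int_NQ\ \leq\ \vol(N)-\frac5{32}\area(\partial N),
\end{equation}
beginning with the second inequality.

\begin{claim}\label{flux}
$\displaystyle\int_N(1-Q)\geq\frac5{32}\area(\partial N)$.
\end{claim}

\begin{proof}
Define a smooth convex function $\psi$ on $[0,1)$ by $\psi(0)=\psi'(0)=0$ and
\[
\psi''(m)=\frac{1-(1-m)^3}{4m(1-m)^2},
\]
and let $\Phi=\sum_i\psi(m_i)$. As the $m_i$ are harmonic,
\[
\Delta\Phi=\sum_i\psi''(m_i)|\nabla m_i|^2=\sum_im_i\big(1-(1-m_i)^3\big)=1-Q .
\]
We have $|\nabla\Phi|\leq2\psi'(\frac12)$, and the areas of the cross-sections
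of the cusps tend to zero. The divergence theorem therefore gives
\[
\int_N(1-Q)=\int_{\partial N}\partial_\nu\Phi\,dA,
\]
where $\nu$ is the outward unit normal.

Fix a plane $\Pi_i$, and on it put $u_j=-\partial_\nu m_j$ for $j\neq i$. On
$\Pi_i$ we have $m_i=\partial_\nu m_i=\frac12$. Differentiating $\sum m_j=1$
gives
\begin{equation}\label{bdry}
\sum_{j\neq i}u_j=\frac12,\qquad\text{and so}\qquad
\partial_\nu\Phi=\sum_{j\neq i}\big(\psi'(\tfrac12)-\psi'(m_j)\big)u_j .
\end{equation}

Fix $j\neq i$, and let $\ell\geq0$ be the distance between $\Pi_i$ and $\Pi_j$.
In the hyperboloid model $\sinh d_j$ is a linear function, and
$\partial_\nu\sinh d_j=\cosh\ell$ on $\Pi_i$. Therefore
\[
u_j=\frac{\cosh\ell}{2\cosh^3d_j}>0 .
\]
Let $\Omega_j$ be the quotient of $\Pi_i$ by the common stabilizer of $\Pi_i$
and $\Pi_j$ in $\G$. If $\ell>0$, this stabilizer is trivial. At distance $s$
from the foot of the common perpendicular we have
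$\sinh d_j=\sinh\ell\,\cosh s$, while the area element integrates over the
circle of radius $s$ to $2\pi\,d(\cosh s)$. If $\ell=0$, take $\Pi_i=\{x_2=0\}$
and $\Pi_j=\{x_2=1\}$ in the upper half-space $\{x_3>0\}$. The common stabilizer
then acts by translations in $x_1$, and on $\Pi_i$ we have $\sinh d_j=1/x_3$ and
$dA=dx_1\,|d(1/x_3)|$.

In both cases, the area of $\Omega_j$ is distributed as a constant multiple of
$d(\sinh d_j)$ on $\{d_j>\ell\}$. So $u_j\,dA$ is distributed as a constant
multiple of $d(\tanh d_j)$. In other words, with respect to the measure
$u_j\,dA$, the function $m_j$ is uniformly distributed on an interval $(0,b)$
with $b\leq\frac12$. Since $\psi'(\frac12)-\psi'(m)$ decreases in $m$, its mean
over $(0,b)$ is at least its mean over $(0,\frac12)$. Integrating by parts, the
latter equals
\[
2\int_0^{1/2}m\,\psi''(m)\,dm
=\frac12\int_0^{1/2}\Big(\frac1{(1-m)^2}-(1-m)\Big)dm=\frac5{16}.
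\]
Thus
\[
\int_{\Omega_j}\big(\psi'(\tfrac12)-\psi'(m_j)\big)u_j\,dA\ \geq\
\frac5{16}\int_{\Omega_j}u_j\,dA .
\]
Let $\G_i$ be the stabilizer of $\Pi_i$, and sum this inequality over
representatives $j$ of the $\G_i$-orbits in $I\setminus\{i\}$. Each side becomes
the integral over $\Pi_i/\G_i$ of the sum over all $j\neq i$. By~\eqref{bdry},
\[
\int_{\Pi_i/\G_i}\partial_\nu\Phi\,dA\ \geq\ \frac5{32}\area(\Pi_i/\G_i).
\]
Adding over the components of $\partial N$ proves the claim.
\end{proof}

For the first inequality in~\eqref{two}, we will map disjoint open subsets of
$N$ onto almost all of the hyperbolic pieces of $X$.

We first give weights to the rank two cusps. Fix $\varepsilon>0$ and choose
disjoint horoball neighborhoods of these cusps, missing $\partial N$, of total
volume less than $\varepsilon$. Let $\phi\colon N\to[0,\pi/3]$ be a smooth
function supported in them, with $|\nabla\phi|\leq1$ and with $\phi=\pi/3$ far
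out in each. Let $I^+$ consist of $I$ and one further index for each lifted
horoball. For $i\in I$ put $p_i=m_i\cos^2\phi$. For $i\in I^+\setminus I$ put
$p_i=\sin^2\phi$ on the corresponding horoball and $p_i=0$ elsewhere. These
\emph{weights} have sum $1$, and
\[
e:=\sum_{i\in I^+}|\nabla\sqrt{p_i}|^2
=\cos^2\phi\sum_{i\in I}m_i(1-m_i)^2+|\nabla\phi|^2 .
\]
Outside the chosen neighborhoods, Jensen's inequality gives $e^{3/2}\leq Q$.
Inside them, $e^{3/2}\leq2^{3/2}<3$. Hence
\begin{equation}\label{energy}
\int_Ne^{3/2}\leq\int_NQ+3\varepsilon .
\end{equation}

We identify $E$ with a truncation of $N$ along horospheres. The inclusion
$E\subset X$ induces a surjection $\rho\colon\G\to\pi_1(X)$ and an equivariant
map $\iota\colon\wt E\to\wt X$ of universal covers. Each $i\in I^+$ corresponds
to a truncated plane or a horosphere in $\partial\wt E$, which $\iota$ sends into
one component of $\partial\wt X$. We call this component the \emph{location} of
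$i$. It does not depend on the truncation.

Each hyperbolic piece $Z$ of $X$ is represented by a compact submanifold $W$ of
the interior of $X$. It is a copy of $Z$ with open cusp neighborhoods and
finitely many small open round balls removed, the balls coming from the prime
decomposition. We take these submanifolds to be disjoint. Let $w\subset\wt X$ be
a component of the preimage of $W$. As $W$ is $\pi_1$-injective, the stabilizer
of $w$ is $\pi_1(Z)$, and $w$ is a copy of $\Hy$ minus a locally finite family
of disjoint balls and horoballs. Put $\G_w=\rho^{-1}(\pi_1(Z))$.

Since $\wt X$ is simply connected, each boundary component of $w$ cuts off a
part $b$ of $\wt X$, which we call a \emph{branch} of $w$. Let $K_b\subset\Hy$
be the corresponding closed ball or horoball, and let
$c_b\in\Hy\cup\partial\Hy$ be its center. The location of each $i\in I^+$ lies
in exactly one branch $b$, and we write $K_i=K_b$ and $c_i=c_b$. The weight of a
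branch at $x$ is the sum of the $p_i(x)$ located in it. If $X$ is itself
hyperbolic, there is only one $w$, and its branches correspond to the parabolic
fixed points of $\pi_1(X)$.

The set $\{c_i:i\in I\}$ is nonempty and invariant under the lattice
$\pi_1(Z)$, and $p_i>0$ for all $i\in I$. Consequently,
\begin{equation}\label{spread}
\begin{array}{l}
\text{at every $x\in\wt N$, infinitely many centers of positive weight}\\
\text{lie off the closure of any given geodesic.}
\end{array}
\end{equation}
If $y\in\Hy$ is not a center, let $\theta_i(y)$ and $\theta_b(y)$ be the unit
vectors at $y$ pointing to $c_i$ and $c_b$, and set
\[
S(x,y)=\sum_{i\in I^+}p_i(x)\,\theta_i(y).
\]
Let $U_w$ be the set of interior points $x$ of $\wt N$ such that $S(x,y)=0$ for
some such $y$.

\begin{claim}\label{jac}
The set $U_w$ is open. For $x\in U_w$ the zero $y=F(x)$ is unique, and
$F\colon U_w\to\Hy$ is a $\G_w$-equivariant $C^1$ map with
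$|\Jac F|\leq e^{3/2}$.
\end{claim}

\begin{proof}
This is the computation of~\cite{BCG}. Let $\beta_i$ be the distance function or
Busemann function of $c_i$, normalized to vanish at a fixed base point. The
function $B_x=\sum p_i(x)\beta_i$ is convex. Away from the centers its gradient
is $-S(x,\cdot)$, and
\[
\Hess B_x\geq\Id-H,\qquad\text{where } H=\sum p_i\,\theta_i\otimes\theta_i .
\]
The trace of $H$ is $1$, and $\Id-H$ is positive definite by~\eqref{spread}. So
a zero of $S(x,\cdot)$ is the unique minimum of $B_x$. Equivariance follows from
uniqueness, and the implicit function theorem shows that $U_w$ is open and $F$
is $C^1$.

Differentiating $S(x,F(x))=0$ gives $\Hess B_x(dF(v))=\sum dp_i(v)\,\theta_i$.
Put $\Lambda=\sum d\sqrt{p_i}\otimes d\sqrt{p_i}$, whose trace is $e$. By the
Cauchy--Schwarz inequality,
\[
|\langle\Hess B_x(dF(v)),u\rangle|\leq2\,\Lambda(v,v)^{1/2}H(u,u)^{1/2}
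\]
for all $u$ and $v$. Taking determinants,
\[
\det(\Id-H)\,|\Jac F|\leq8\sqrt{\det\Lambda\,\det H}
\leq\frac8{\sqrt{27}}\,e^{3/2}\sqrt{\det H}.
\]
Let $h_1,h_2,h_3$ be the eigenvalues of $H$, and put
$q=h_1h_2+h_2h_3+h_3h_1$. Since $h_1+h_2+h_3=1$, we have $q\geq9\det H$ and
$q^2\geq3\det H$. Therefore
\[
\det(\Id-H)=q-\det H\geq\frac89\,q\geq\frac8{\sqrt{27}}\sqrt{\det H},
\]
and the claim follows.
\end{proof}

\begin{claim}\label{disj}
The sets $U_w$ are pairwise disjoint, as $w$ ranges over all lifts of all the
submanifolds $W$.
\end{claim}

\begin{proof}
By~\eqref{spread},
\begin{equation}\label{heavy}
\langle S(x,y),\theta_b(y)\rangle>0\quad
\text{whenever $b$ has weight at least $\tfrac12$ at $x$.}
\end{equation}
So at a point of $U_w$, every branch of $w$ has weight less than $\frac12$. Let
$w'\neq w$. Then $\wt X$ is the union of the branch of $w$ containing $w'$ and
the branch of $w'$ containing $w$. At any point, one of these two branches has
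weight at least $\frac12$.
\end{proof}

\begin{claim}\label{onto}
The image of the map $U_w/\G_w\to Z$ induced by $F$ has full measure.
\end{claim}

\begin{proof}
Consider the lifts to $\wt X$ of the $k$ removed tubes. Those that meet $w$ fall
into finitely many $\pi_1(Z)$-orbits. To a lifted tube whose ends lie in
distinct branches $b$ and $b'$, associate the geodesic segment, ray or line
$\sigma$ from $c_b$ to $c_{b'}$. Let $\Sigma\subset Z$ be the image of all these
$\sigma$ and of all the centers lying in $\Hy$. The infinite ends of each
$\sigma$ run into cusps, so $\Sigma$ is a closed set of measure zero. Fix
$\bar y\in Z\setminus\Sigma$, and choose $\delta>0$ so that the $\delta$-ball
around $\bar y$ misses $\Sigma$. We show that $\bar y$ is in the image.

Shrinking the balls and cusp neighborhoods removed from $Z$ changes neither the
centers nor $S$, so we may assume that the lifts of $\bar y$ miss every $K_b$.
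Put $\eta=\frac12\tanh\delta$. Truncate $N$ so far out that $\phi=\pi/3$ on the
tori of $\partial E$, and that along each lifted annulus of $P$ the two adjacent
planes have total weight greater than $1-\eta$.

We will use the degree over $\bar y$ of a map from an oriented 3-manifold to
$Z$. It is defined when the preimage of $\bar y$ is compact and misses the
boundary, and it is invariant under homotopies with the same property.

As the $K_b$ are convex, the inclusion $w\subset\Hy$ extends to a
$\pi_1(Z)$-equivariant map $h\colon\wt X\to\Hy$ sending each branch $b$ into
$K_b$. The induced map $\wt X/\pi_1(Z)\to Z$ has degree one over $\bar y$.
Straighten $h$ equivariantly on the tubes that meet $w$, so that every lifted
tube maps into its $\sigma$, or into $K_b$ if both its ends lie in the same
branch $b$. Again by convexity, this can be done by a homotopy that has compact
support modulo $\pi_1(Z)$ and keeps each $b\cap\partial\wt X$ inside $K_b$. The
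degree is unchanged, and the tubes now miss $\bar y$. The manifold
$\wh E=\wt E/\G_w$ is the complement of the open tubes in $\wt X/\pi_1(Z)$. Thus
$f=h\circ\iota$ induces a map $\wh E\to Z$ of degree one over $\bar y$.

For $x\in\wt E$ and $t\in[0,1]$, define a convex function on $\Hy$ by
\[
\Psi_{x,t}(z)=(1-t)\sum_{i\in I^+}p_i(x)\big(d(z,K_i)-d(f(x),K_i)\big)
+t\,d(z,f(x))^2 .
\]
The series converges because each difference is at most $d(z,f(x))$ in absolute
value. Along a geodesic ray, $d(\cdot,K_i)$ has asymptotic slope $1$, unless the
ray ends at $c_i$, in which case the slope is $0$. A compact geodesic segment
meets only finitely many $K_b$, and $d(\cdot,K_b)$ is strictly convex on it if
$K_b$ misses it and $c_b$ is off the closure of its geodesic. So~\eqref{spread}
shows that $\Psi_{x,t}$ is proper and strictly convex. Its minimum point
$F_t(x)$ is therefore continuous in $(x,t)$ and $\G_w$-equivariant, and
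$F_1=f$.

At a lift $y$ of $\bar y$ we have
\begin{equation}\label{grad}
-\nabla\Psi_{x,t}(y)=(1-t)\,S(x,y)+2t\exp_y^{-1}f(x).
\end{equation}
This vector is nonzero for all $t$ in each of the following two cases.
\begin{enumerate}[(i)]
\item \emph{Some branch $b$ has weight at least $\frac12$ at $x$, and
$f(x)\in K_b$.} By~\eqref{heavy}, both $S(x,y)$ and $\exp_y^{-1}f(x)$ have
positive inner product with $\theta_b(y)$.
\item \emph{The two branches defining some $\sigma$ have total weight greater
than $1-\eta$ at $x$, and $f(x)\in\sigma$.} Let $u$ be the unit vector at $y$
pointing to the nearest point of $\sigma$. Then $\sigma$ lies beyond the plane
perpendicular to this direction at distance $\delta$ from $y$. So the unit
vector from $y$ to any point or end of $\sigma$ has inner product at least
$\tanh\delta$ with $u$. Hence $\langle\exp_y^{-1}f(x),u\rangle>0$ and
$\langle S(x,y),u\rangle\geq(1-\eta)\tanh\delta-\eta>0$.
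\end{enumerate}

Every $x\in\partial\wt E$ falls under one of these cases. On a plane or a
horosphere, the corresponding index has weight $\frac12$ or $\frac34$, and (i)
holds. Along a lifted annulus of $P$ that does not cover one of
$A_1,\dots,A_k$, the two adjacent planes have the same location, and (i) holds.
Along a lift of one of $A_1,\dots,A_k$, case (i) holds if the ends of the tube
lie in one branch, and case (ii) holds otherwise.

Moreover, (i) holds outside a compact subset of $\wh E$. Indeed, as $E$ is
compact, there is $R>0$ such that for every $x\in\wt E$, the planes and
horospheres within path distance $R$ of $x$ in $\wt E$ have total weight greater
than $\frac12$. If $x$ is farther than $R$ from $\iota^{-1}(w)$, they are all
located in the branch $b$ containing $\iota(x)$. If $\iota(x)$ is also outside
the support of the straightening homotopy, then $f(x)\in K_b$. The points
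excluded by these two conditions form a compact set modulo $\G_w$.

It follows that the preimage of $\bar y$ under the homotopy
$\wh E\times[0,1]\to Z$ is compact and misses $\partial\wh E\times[0,1]$. So
$F_0$ has degree one over $\bar y$, and $F_0(x)=y$ for some interior point $x$
and some lift $y$ of $\bar y$. By~\eqref{grad}, $S(x,y)=0$. Thus $x\in U_w$ and
$F(x)=y$.
\end{proof}

Now choose one lift $w$ for each hyperbolic piece $Z$. For $\gamma\in\G$ we have
$\gamma U_w=U_{\rho(\gamma)w}$, so Claim~\ref{disj} shows that the quotients
$U_w/\G_w$ embed disjointly in $N$. Claims~\ref{jac} and~\ref{onto}, the area
formula and~\eqref{energy} give
\[
V(X)=\sum_Z\vol(Z)\leq\sum_Z\int_{U_w/\G_w}|\Jac F|
\leq\int_Ne^{3/2}\leq\int_NQ+3\varepsilon .
\]
Letting $\varepsilon\to0$ completes the proof of~\eqref{two} and of
Theorem~\ref{drill}.
\end{proof}

\section{The Switch Volume Theorem}\label{secvol}

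\begin{theorem}[Switch Volume Theorem]\label{volume}
Let $L$ be any link in $M$, and let $L'$ be a switch of $L$ along a system of
$k$ arcs. If $L'$ is hyperbolic, then
\[
\vol(M\setminus L')\ \geq\ V(M\setminus L)+\frac{5\pi}8\,k .
\]
In particular, if $L$ is hyperbolic and the arcs are geodesics, then $L'$ is
hyperbolic and $\vol(M\setminus L')\geq\vol(M\setminus L)+5\pi k/8$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{drill} to the exterior $X$ of $L$ and the geodesic structure
given by Lemma~\ref{cut}. The last statement uses Corollary~\ref{geod}.
\end{proof}

\begin{remark}
Since $L$ need not be hyperbolic, the theorem also covers the Switch Move Gluing
Operation of~\cite[Theorem~5.1]{AMR}. There $M\setminus L$ consists of two
hyperbolic manifolds glued along a cusp. The manifold produced by the operation
has volume at least $5\pi/8$ more than the sum of their volumes.
\end{remark}

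We next omit the added circle, using two results on Dehn filling one cusp of a
hyperbolic manifold $Y$ that has at least two cusps. Lee~\cite{Lee} proved that
at most six slopes on that cusp give non-hyperbolic fillings. Hodgson and
Kerckhoff~\cite[Theorems~1.2 and~1.3]{HK} proved that if a slope has length
greater than $7.5832$ on the cusp torus rescaled to have area $1$, then the
filling is hyperbolic and has volume at least $\vol(Y)-0.198$.

\begin{corollary}\label{band}
Suppose that a switch of $L$ along a single arc $\alpha$ is hyperbolic. For
$n\in\mathbb Z$, let $L_n$ be obtained from $L$ by surgery along the band with
$n$ extra half-twists, with no circle added. Then $L_n$ is hyperbolic for all
but at most $10$ values of $n$. For all but at most $116$ values of $n$, it is
hyperbolic and
\[
\vol(M\setminus L_n)>V(M\setminus L)+\tfrac74 .
\]
\end{corollary}

\begin{proof}
Fix $n_0\in\{0,1\}$. By Lemma~\ref{cut}, $Y=M\setminus(L_{n_0}\cup C_1)$ is
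hyperbolic. Let $\mu$ be the meridian of $C_1$ and let $\lambda$ be the
longitude given by $D_1$. With a suitable orientation of $\lambda$, the
complement of $L_{n_0+2r}$ is the filling of $Y$ along $\mu+r\lambda$.

Filling along $\lambda$ turns $D_1$ into a nonseparating annulus, so this
filling is not hyperbolic. By Lee's theorem, at most five of the slopes
$\mu+r\lambda$ give non-hyperbolic fillings.

Choose Euclidean coordinates on the cusp torus in which $\lambda=(1,0)$ and
$\mu=(a,b)$ with $b>0$. After rescaling to area $1$, the squared length of
$\mu+r\lambda$ is
\[
\frac{(a+r)^2+b^2}{b}\geq2|a+r| .
\]
Since $7.5832^2<58$, the length exceeds $7.5832$ for all but at most $58$
integers $r$. For those $r$ for which it does, Theorem~\ref{volume} shows that
the filling has volume at least $V(M\setminus L)+5\pi/8-0.198$, and
$5\pi/8-0.198>7/4$. Counting both values of $n_0$ finishes the proof.
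\end{proof}

We do not claim that these counts are optimal, but some exceptions are needed.
Two of the bands along an unknotting tunnel of the figure-eight knot, which is a
geodesic~\cite{AR}, produce the Hopf link and the trefoil.

\begin{remark}\label{nonor}
Corollary~\ref{geod} and Theorem~\ref{volume} also hold when $M$ is
nonorientable, with $V$ defined as half of its value on the orientable double
cover. Indeed, a switch along $k$ arcs lifts to a switch along $2k$ arcs, and
disjoint geodesics lift to disjoint geodesics. A manifold is hyperbolic if and
only if its orientable double cover is, and the inequality follows on dividing
by two.
\end{remark}

\end{document}
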